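# Quasiprimitive groups with a transitive almost simple subgroup, and semiprimitive groups with a transitive alternating subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia classified the quasiprimitive permutation groups containing a transitive alternating group, and raised the corresponding problem for transitive almost simple subgroups. We solve this problem for all quasiprimitive groups that are not themselves almost simple. Together with the recently completed classification of factorizations of almost simple groups, this settles the problem. We also extend Xia's theorem from quasiprimitive to semiprimitive groups.

## 1. Introduction

All groups are finite. A transitive group is *quasiprimitive* if every nontrivial normal subgroup is transitive. It is *semiprimitive* if every normal subgroup is transitive or semiregular. For a nonabelian simple group $S$, let $D(2,S)\le \mathrm{Sym}(S)$ be generated by the holomorph of $S$ and inversion.

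### Previous results

Xia [X] classified the quasiprimitive groups $G$ containing a transitive subgroup $H\cong A_n$, $n\ge5$. He remarked that a classification for almost simple $H$ seemed fairly difficult, even for primitive $G$. The strongest related results known to us are these.

- Transitive *simple* subgroups are treated by Baddeley and Praeger [BP], by Baddeley, Praeger and Schneider [BPS], and by Li, Wang and Xia [LWX]. Daldegan and Schneider [DS] treat characteristically simple subgroups.
- Liebeck, Praeger and Saxl relate transitive subgroups of primitive groups to factorizations [LPS2]. They classify the primitive groups with a *regular* almost simple subgroup in [LPS3].
- Guralnick, Li, Wang and Xia [GLWX] completed the classification of factorizations of almost simple groups. This covers the case where $G$ is almost simple.

### New results

We allow any transitive almost simple subgroup. It need not be regular, and its socle may be intransitive. Throughout, $q=p^f$ with $p$ prime, and $\kappa=\gcd(2,q-1)$.

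**Theorem 1.** *Let $S$ be a nonabelian simple group and $m,k\ge2$. The group $\mathrm{Sym}(m)\wr\mathrm{Sym}(k)$, in product action, has a transitive almost simple subgroup with socle $S$ if and only if $k=2$ and $m=tm_0$ is as in Table 1.*

**Table 1**

| $S$ | $m_0$ | $t$ |
|---|---|---|
| $A_6$ | $6$ | $1$ |
| $M_{12}$ | $12$ | $1$ |
| $\mathrm{Sp}_4(q)$, $q\ge4$ even | $q^2(q^2-1)/2$ | any divisor of $\gcd(2,f)$ |
| $\mathrm P\Omega_8^+(q)$ | $q^3(q^4-1)/\kappa$ | any divisor of $\kappa\gcd(2,f)$ |

The case where $S$ is transitive is the theorem of [BPS]. The degrees with $t>1$ require an intransitive socle. For example, $\mathrm{Aut}(\mathrm{Sp}_4(4))$ is a transitive subgroup of $\mathrm{Sym}(240)\wr\mathrm{Sym}(2)$.

**Theorem 2.** *Let $G\le\mathrm{Sym}(\Omega)$ be quasiprimitive with socle $N$, and let $\alpha\in\Omega$. Suppose that $G$ contains a transitive almost simple subgroup $H$ with socle $S$. Then one of the following holds.*

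- *(a) $G$ is almost simple and $S\le N$. Either $S=N$, or $G=HG_\alpha$ is a factorization with both factors core-free.*
- *(b) $G=\mathrm{AGL}_3(2)$, $H\cong\mathrm{PSL}_2(7)$ and $|\Omega|=8$.*
- *(c) $G\le D(2,S)$, $N\cong S\times S$, and $S$ is one of the two regular simple direct factors of $N$.*
- *(d) $N=T\times T$ is a minimal normal subgroup of $G$, and $N_\alpha$ has index $b$ in $W\times W$, where $(S,T,W,b)$ is in Table 2.*

*Every case occurs, as does every entry of Table 2.*

**Table 2**

| row | $S$ | $T$ | $W$ | $b$ |
|---|---|---|---|---|
| 1 | as in Table 1 | $A_m$, $m=tm_0$ | $A_{m-1}$ | $1$ |
| 2 | $M_{12}$ | $M_{12}$ | $M_{11}$ | $1$ |
| 3 | $\mathrm P\Omega_8^+(q)$ | $\mathrm P\Omega_8^+(q)$ | $\Omega_7(q)$ | $1$ |
| 4 | $\Omega_8^+(2)$ | $\mathrm{Sp}_8(2)$ | $\mathrm O_8^-(2)$ | $1,2$ |
| 5 | $\mathrm{Sp}_4(2^{ae})$, $ae\ge2$ | $\mathrm{Sp}_{4a}(2^e)$ | $\mathrm O_{4a}^-(2^e)$ | $1,2$; also $4$ if $a$ is even and $e$ is odd |

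For $b=2$, the group $N_\alpha$ is the subdirect subgroup of index 2. For $b=4$, it is $W'\times W'$. The factorizations in (a) are those classified in [GLWX] and the earlier work cited there. We neither reprove nor use that classification.

Our third theorem weakens Xia's hypothesis on $G$.

**Theorem 3.** *Let $G\le\mathrm{Sym}(\Omega)$ be semiprimitive and contain a transitive almost simple subgroup $H$ with socle $S\cong A_n$, $n\ge5$. Let $M$ be the normal closure of $S$ in $G$.*

*(i) If $n\ne8$, then $M$ centralizes every intransitive normal subgroup of $G$ not containing $S$, and $M/Z(M)$ is simple or isomorphic to $S\times S$. Both assertions can fail for $n=8$.*

*(ii) Suppose $H=S$ and $n\ge10$. Then either $G$ is as in Theorem 2(c), or $M$ is simple and one of the following holds:*

- *$M=H$ or $M=\mathrm{Alt}(\Omega)$;*
- *$M=A_{n+k}$ with $1\le k\le5$, and $M_\alpha$ is $k$-transitive on $n+k$ points;*
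- *$(n,M,M_\alpha)=(10,\mathrm{Sp}_8(2),\mathrm O_8^-(2))$ or $(12,\Omega_{10}^-(2),2^8{:}\Omega_8^-(2))$.*

*Conversely, for each listed $M$, every group between $M$ and $N_{\mathrm{Sym}(\Omega)}(M)$ is semiprimitive and contains a transitive $A_n$.*

**Corollary 4.** *Let $G$ be a group of automorphisms of a connected graph, containing a vertex-transitive $A_n$ with $n\ge10$. Suppose each vertex stabilizer is quasiprimitive on the neighbours of the vertex, as happens when $G$ is 2-arc-transitive. Then $G$ is as in Theorem 3(ii).*

Pan, Xia and Yin [PXY, Theorem 1.1] describe the 2-arc-transitive Cayley graphs on $A_n$. Their case (d.1) allows a nonnormal $A_n$, with $n\ge16$ a power of 2, whose image in a quasiprimitive quotient of $G$ is normal. Corollary 4 shows that this case never occurs.

The use of subgroups whose order involves every prime of the simple group comes from [BP, BPS, LPS2]. The reduction to a chief factor in Section 5 follows [PXY]. Regular affine groups without translations, which are related to our example for $n=8$, were constructed by Hegedűs [He].

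## 2. Quoted results

Write $\pi(X)$ for the set of primes dividing $|X|$, and $n_r$ for the $r$-part of an integer $n$. For a nonabelian simple group $S$, let $\mu(S)$ be the least index of a proper subgroup. Standard data on simple groups come from [At, KL, MA].

The group $\mathrm{Out}(S)$ is solvable. By [AG, Lemma 2.7] and [LNTT, Lemma 3.1],

$$|\mathrm{Out}(S)|<\mu(S),\qquad |\mathrm{Out}(S)|_r<|S|_r\quad\text{for } r\in\pi(S).\tag{1}$$

We also use repeatedly that $r^k\nmid k!$ for every prime $r$.

Call a proper subgroup $R$ of a nonabelian simple group $L$ *admissible* if $\pi(R)=\pi(L)$ and the square of the odd part of $|L:R|$ divides $|\mathrm{Aut}(L)|$.

**Lemma 2.1.** *If $R$ is admissible in $L$, then up to an automorphism of $L$ one of the following holds.*

- *(i) $L=A_c$ and $A_j\le R\le\mathrm{Sym}(j)\times\mathrm{Sym}(c-j)$, with $c/2<j<c$.*
- *(ii) $L=\Omega_{2l+1}(s)$, read as $\mathrm{Sp}_{2l}(s)$ for even $s$, with $l\ge2$ even and $(l,s)\ne(2,2)$. Here $R=\Omega^-_{2l}(s).w$ with $w\le2$, and $|L:R|=s^l(s^l-1)/w$.*
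- *(iii) $L=\mathrm P\Omega^+_{2l}(s)$ with $l\ge4$ even, and $R=\Omega_{2l-1}(s)$ is the stabilizer of a nonsingular point. Here $|L:R|=s^{l-1}(s^l-1)/\gcd(2,s-1)$.*
- *(iv) $R$ lies in a maximal subgroup of index $i$, where $(L;i)$ is one of $(\mathrm{PSL}_6(2);63)$, $(\mathrm{PSU}_4(2);36)$, $(\mathrm{Sp}_6(2);36)$, $(\Omega_8^+(2);120,135,960)$, $(M_{11};12)$, $(M_{12};12)$, $(M_{24};24)$.*

*Proof.* The pairs with $\pi(R)=\pi(L)$ are listed in [LPS2, Corollary 5, Table 10.7]; see also [BC, Theorem 2.1]. Outside (i)–(iv), $R$ lies in a maximal subgroup of one of the following indices $i$. In each case $i_r^2>|\mathrm{Aut}(L)|_r$ for the stated prime $r$.

- $r=3$: $(\mathrm{PSU}_3(3);36)$, $(\mathrm{PSU}_4(2);27)$, $(\mathrm{PSU}_4(3);162,1296)$, $(\mathrm{PSU}_5(2);20736)$, $(\mathrm{PSU}_6(2);20736)$, $(G_2(3);3888)$, $({}^2F_4(2)';2304)$, $(M_{12};144)$.
- $r=5$: $(\mathrm{PSU}_3(5);50)$, $(HS;100)$, $(McL;2025)$, $(Co_2;4147200)$, $(Co_3;48600)$.
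- $r=7$: $(\mathrm{PSp}_4(7);54880)$. ∎

We need the following facts about the two infinite families in Table 1; see [Kl, KL, LPS1].

**(Sp)** Let $S=\mathrm{Sp}_4(q)$ with $q=2^f\ge4$. Then $\mathrm{Out}(S)$ is cyclic of order $2f$. Let $\Gamma=S{:}C_f$ be the extension by field automorphisms. If $f$ is odd, then $\mathrm{Aut}(S)\setminus\Gamma$ contains an involution.

The subgroups $U_1=\Omega_4^-(q)$ and $U_2=\mathrm{Sp}_2(q^2)$ lie in two $S$-classes $\mathcal X_1,\mathcal X_2$ of size $m_0$. These classes are interchanged by $\mathrm{Aut}(S)\setminus\Gamma$. The groups $N_\Gamma(U_i)/U_i$ are cyclic, and $S$ is transitive on $\mathcal X_1\times\mathcal X_2$.

Take the natural module to be $\mathbb F_{q^4}$, with quadratic form $\mathrm{Tr}_{q^2/q}(x^{q^2+1})$. The stabilizer of $(U_1,U_2)$ in $\Gamma$ is then

$$E=\{x\mapsto\lambda x^{2^i}:\lambda^{q^2+1}=1\}\cong C_{q^2+1}{:}C_{4f},$$

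since $E$ normalizes both subgroups and has order $|\Gamma|/m_0^2$. Its subgroup $C_{q^2+1}$ lies in $U_1\cap U_2$.

**(O)** Let $S=\mathrm P\Omega_8^+(q)$. Each subgroup $\Omega_7(q)$ from Lemma 2.1(iii) fixes a point in exactly one of the three 8-dimensional projective modules. We call that module its *type*. Two such subgroups of different types have product $S$ and intersection $G_2(q)$.

We have $\mathrm{Out}(S)=D\times C_f$, where $C_f$ fixes each class of these subgroups.

- For even $q$ there are three classes, one of each type, permuted naturally by $D=\mathrm{Sym}(3)$.
- For odd $q$ there are six classes, permuted by $D=\mathrm{Sym}(4)$ as the 2-subsets of $\{1,2,3,4\}$. Complementary subsets have the same type.

## 3. Proof of Theorem 1

Let $H\le\mathrm{Sym}(m)\wr\mathrm{Sym}(k)$ be almost simple with socle $S$, and transitive on $\Delta_1\times\dots\times\Delta_k$, where $|\Delta_i|=m$. The group $H$ also acts on the disjoint union of the $\Delta_i$. Let $H_0$ be the subgroup preserving every $\Delta_i$.

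### 3.1 General restrictions

Since $m^k$ divides $|H|$, the group $H$ does not embed in $\mathrm{Sym}(k)$. Hence $S\le H_0$.

Let $\Lambda$ be an $H$-orbit on the disjoint union that meets $\Delta_i$. By transitivity, all tuples have the same number of entries in $\Lambda$. Varying the $i$th entry shows that $\Delta_i\subseteq\Lambda$. So the stabilizer of $\Delta_i$ in $H$ is transitive on $\Delta_i$.

Consequently the $S$-orbits on $\Delta_i$ have equal length, and their number $t_i$ is at most $|H:S|$. As $S$ acts nontrivially on some $\Delta_i$, we have $m\ge\mu(S)>|H:S|$. Thus $S$ acts nontrivially on every $\Delta_i$.

For $\delta\in\Delta_i$, the index $|S:S_\delta|$ divides $m$, so its square divides $|\mathrm{Aut}(S)|$. If some $r\in\pi(S)$ did not divide $|S_\delta|$, then $|S|_r\le|\mathrm{Out}(S)|_r$, contrary to (1). Hence **every $S_\delta$ is admissible.**

Now let $\delta\in\Delta_i$ and $\eta\in\Delta_j$ with $i\ne j$. The $S$-orbits on the product have equal size, and there are at most $|H:S|$ of them. The tuples projecting into $(\delta,\eta)^S$ form a union of these orbits. Therefore

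$$\frac1{|H:S|}\le\frac{|S:S_\delta\cap S_\eta|}{m^2}\le\frac{|S_\delta S_\eta|}{|S|}.\tag{2}$$

We may replace $\eta$ by any point of its $S$-orbit. So (1) and (2) give:

$$S_\delta\text{ and }S_\eta\text{ do not lie in conjugate proper subgroups of }S.\tag{3}$$

Finally, suppose $k=2$. Then $t_1t_2\le|H:S|$. An involution $\tau\in H\setminus H_0$ fixes the point $(\delta,\delta^\tau)$, and so:

$$\text{if }H\setminus H_0\text{ contains an involution, then }H_0\text{ is transitive on }\Delta_1\times\Delta_2.\tag{4}$$

### 3.2 The possible socles

We go through Lemma 2.1. Statement (3) excludes groups with only one class of admissible maximal subgroups. This removes $\mathrm{PSU}_4(2)$, $\mathrm{Sp}_6(2)$, $M_{11}$, $M_{24}$, and all groups in (ii) except $\mathrm{Sp}_4(2^f)$.

Let $S=A_c$ with $c\ne6$. We can arrange that $S_\delta$ and $S_\eta$ preserve nested subsets of sizes $1\le u\le v<c/2$. Then

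$$|S_\delta S_\eta|/|S|\le\binom vu\Big/\binom cu\le v/c<1/2,$$

contrary to (2). For $S=\mathrm{PSL}_6(2)$, an incident point and hyperplane similarly give the ratio $31/63<1/2$.

Let $S=\mathrm P\Omega_{2l}^+(s)$ with $l\ge6$. There are at most two classes of admissible subgroups, so $k=2$ by (3). Each $S_\delta$ fixes a unique nonsingular point. The pairs $(\delta,\eta)$ whose points are orthogonal form a nonempty proper $H$-invariant subset of $\Delta_1\times\Delta_2$. This is a contradiction.

Only the socles in Table 1 remain. In the first three rows there are exactly two classes of admissible maximal subgroups. There (3) gives $k=2$, with one class attached to each coordinate.

**The case $S=M_{12}$.** Since $m^2$ divides $2|S|$, we have $m\mid24$. Hence $S_\delta=M_{11}$ and $m=12t$, with $t^2\le2$. Thus $t=1$.

**The case $S=A_6$.** Here $S_\delta\cong A_5$ and $m=6t$, with $t^2\le4$. If $t=2$, then $H=\mathrm{Aut}(S)$, and $H_0=\mathrm{Sym}(6)$ is intransitive. The involutions of $\mathrm{PGL}_2(9)\setminus S$ then contradict (4).

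**The case $S=\mathrm{Sp}_4(q)$.** After renumbering, the map $\delta\mapsto\mathrm{soc}(S_\delta)$ takes $\Delta_i$ onto $\mathcal X_i$. Its fibres have size $t=m/m_0$, and $H_0=H\cap\Gamma$.

Let $F_i$ be the fibre over $U_i$. The cyclic group $N_{H_0}(U_i)/U_i$ is transitive on $F_i$, so it induces a regular group of order $t$. The group $E\cap H_0$ acts on $F_1\times F_2$ through a cyclic quotient, so its orbits have length at most $t$. Thus $H_0$ has at least $t$ orbits on $\Delta_1\times\Delta_2$.

It follows that $t\le|H:H_0|\le2$. If $t=2$, then $H\ne H_0$, and $f$ is even by (4) and (Sp).

### 3.3 The case $S=\mathrm P\Omega_8^+(q)$

Let $r$ be a primitive prime divisor of $p^{4f}-1$. Then $r\equiv1\pmod{4f}$, so $|H|_r=(q^4-1)_r^2$. By Lemma 2.1, $(q^4-1)_r$ divides $m$. Hence $k=2$.

We claim that every $S_\delta$ is as in Lemma 2.1(iii). Only $q=2$ needs attention. There $|S|=2^{12}3^55^27$, $|\mathrm{Out}(S)|=6$ and $|S_\delta|_5=5$.

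Suppose that 3 divides $|H:S|$. Since $t_1t_2\le6$, some $t_i$ is prime to 3. For $\delta\in\Delta_i$, the index $|H_\delta:S_\delta|$ is then divisible by 3. By the Frattini argument, an automorphism of order 3 modulo $S$ normalizes a subgroup of order 5. This is impossible, because triality permutes the three classes of such subgroups cyclically [At].

Thus $|H:S|\le2$ and $m\mid2880$, which excludes the index 135. So $S_\delta$ has index dividing 24 in $\mathrm{Sp}_6(2)$, or index dividing 3 in $A_9$. It therefore equals one of these groups.

If $A_9$ occurs, then $t_1t_2\le2$ forces $m=960$. A point stabilizer of $S$ on the product is then a subgroup of $A_9$ of order 189 or 378. Such a group has a normal Sylow 7-subgroup, whereas the Sylow 7-normalizer in $A_9$ has order 42. This proves the claim.

So for every $q$ we have $m=tm_0$ and $t_1=t_2=t$. **No type occurs on both coordinates.** Otherwise, the pairs having the same type and orthogonal fixed points would form a nonempty proper $H$-invariant set.

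Put $Y=H/S$ and $Z=Y\cap C_f$. By the previous paragraph, $Y/Z\le D$ has no element of order 3. So $|Y:Z|$ divides $2\kappa^2$. Moreover, every element of $H$ fixing all types lies in $H_0$.

Let $\Theta_i$ be the set of $S$-orbits on $\Delta_i$. Let $c_i$ be the number of $S$-classes of stabilizers occurring on $\Delta_i$. Since $Z$ fixes each class, the common length $z_i$ of its orbits on $\Theta_i$ divides $t/c_i$. Since $Z$ is cyclic, its orbits on $\Theta_1\times\Theta_2$ have length $z=\mathrm{lcm}(z_1,z_2)$. Transitivity of $Y$ gives

$$z\mid t\qquad\text{and}\qquad (t^2/z)\ \big|\ |Y:Z|.$$

In particular, $t$ divides $|Y:Z|$. If $|Y:Z|=8$, then $Y/Z$ contains the normal four-group of $\mathrm{Sym}(4)$. This four-group fixes every type, and its orbits on classes have length 2. Hence both $c_i$ are even, so $z\mid t/2$ and $t\mid4$.

In all cases, therefore, $t\mid2\kappa$. Also $t^2$ divides $|Y|$, which divides $2\kappa^2f$. So $t=2\kappa$ forces $f$ to be even. This proves the necessity of Table 1.

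### 3.4 Existence

For $t=1$, use the factorizations $A_6=A_5\,\mathrm{PSL}_2(5)$ and $M_{12}=M_{11}M_{11}$ (with nonconjugate factors), and those in (Sp) and (O). In each, the two factors are conjugate in $\mathrm{Aut}(S)$.

For $S=\mathrm{Sp}_4(q)$ with $f$ even, let $H=\mathrm{Aut}(S)$. Let its quotient $C_4$ act on $\{0,1\}^2$ as the rotation subgroup of $\mathrm{Sym}(2)\wr\mathrm{Sym}(2)$. The same elements of $H$ interchange the coordinates here and on $\mathcal X_1\times\mathcal X_2$. So $H$ has a product action on

$$(\mathcal X_1\times\{0,1\})\times(\mathcal X_2\times\{0,1\}).$$

It is transitive because $S$ is transitive on $\mathcal X_1\times\mathcal X_2$ and $C_4$ is transitive on $\{0,1\}^2$.

For $S=\mathrm P\Omega_8^+(q)$, take subgroups $R_1,R_2\cong\Omega_7(q)$ of different types. For odd $q$, take them in the classes $\{1,2\}$ and $\{1,3\}$. For even $f$, let $\phi$ be the involution in $C_f$. Choose $Y_i\le\mathrm{Out}(S)$ fixing the class of $R_i$ as follows.

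- For $q$ even and $t=2$: $Y_1\le D$ has order 2, and $Y_2=\langle\phi\rangle$.
- For $q$ odd and $t=2$: $Y_1=\langle(12)(34)\rangle$ and $Y_2=\langle(13)(24)\rangle$.
- For $q$ odd and $t=4$: $Y_1=\langle(12),(34)\rangle$ and $Y_2=\langle(13)(24),\phi\rangle$.

In each case $Y_1Y_2$ is a group in which both $Y_i$ have index $t$. Let $H$ be its preimage in $\mathrm{Aut}(S)$, and let $B_i$ be the normalizer of $R_i$ in the preimage of $Y_i$. Then $|H:B_i|=tm_0$ and

$$B_1B_2=B_1R_1R_2B_2=B_1SB_2=H.$$

So $H$ is transitive on the product of the two coset spaces. ∎

## 4. Proof of Theorem 2

We use Praeger's O'Nan–Scott theorem for quasiprimitive groups [Pr]. It says that $G$ is affine, or almost simple, or has socle $N=T_1\times\dots\times T_k\cong T^k$ with $T$ nonabelian simple and $k\ge2$. In the last case, one of the following holds.

- **Holomorph and diagonal types.** Here $|\Omega|=|T|^j$ with $k/2\le j<k$. If $k=2$, then $G\le D(2,T)$.
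- **Product and twisted wreath types.** Here $N$ is the unique minimal normal subgroup, and each projection $R_i$ of $N_\alpha$ is proper in $T_i$.

If $G$ is almost simple, then $G/N$ is solvable, so $S\le N$ and (a) holds.

### 4.1 Affine groups

Let $G\le\mathrm{AGL}_d(r)$ with $r$ prime. Then $H$ embeds in $\mathrm{GL}_d(r)$. The $S$-orbits have length $r^u$, where $r^{d-u}$ divides $|H:S|$. By (1), $d\le2u-1$. In particular $u\ge2$.

By Guralnick's theorem [Gu], a simple group with a subgroup of index $r^u$, $u\ge2$, is one of the following.

- $S=\mathrm{PSU}_4(2)$ with $r^u=27$. Then $d=3$, but $5\nmid|\mathrm{GL}_3(3)|$.
- $S=A_{r^u}$. Then $r^u-4\le d\le2u-1$ by [KL, Proposition 5.3.7]. So $r^u=8$.
- $S=\mathrm{PSL}_n(s)$ with $r^u=(s^n-1)/(s-1)$. Apply Clifford's theorem to the unipotent radical of a point stabilizer. This gives $d\ge(s-1)/2$ if $n=2$, and $d\ge s^{n-1}-1$ if $n\ge3$. So $r^u\le2d+2\le4u$ and $r^u\in\{8,16\}$. This forces $S=\mathrm{PSL}_2(7)$ and $r^u=8$.

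Thus $r=2$ and $d\in\{3,4\}$. If $d=4$, then $H$ is $\mathrm{Sym}(8)$ or $\mathrm{PGL}_2(7)$. Both have elements of order 8, and $\mathrm{GL}_4(2)$ has none. So $d=3$ and $H\cong\mathrm{GL}_3(2)$, giving (b).

### 4.2 Holomorph and diagonal types

Since 4 divides $|T|$, the number $2^k$ divides $|H|$. So $H$ does not embed in $\mathrm{Sym}(k)$. Hence $S$ normalizes every $T_i$. As $\mathrm{Out}(T)$ is solvable, $S\le N$, and so $S$ embeds in $T$.

By (1), $|T|^j\le|H|<\mu(S)|S|\le|S|^2$. So $j=1$, $k=2$ and $|T:S|<\mu(S)$. Then $S$ acts trivially on its cosets in $T$, which gives $T\cong S$. It remains to exclude the possibility that $S$ is a diagonal subgroup of $T\times T$.

Let $\mathrm{Aut}(T)\wr\mathrm{Sym}(2)$ act on $\mathrm{Aut}(T)$ by left multiplication, right multiplication and inversion. The stabilizer of the subset $T$, acting on $T$, is $D(2,T)$. If $S$ is diagonal, we can conjugate it to $\{(x,x):x\in T\}$. This replaces $\Omega=T$ by a coset $T\psi$.

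The normalizer of this diagonal acts by maps $g\mapsto(g^a)^{\pm1}$ with $a\in\mathrm{Aut}(T)$. As $H$ is transitive, all elements of $T\psi$ generate conjugate subgroups of $\mathrm{Aut}(T)$.

For alternating groups, sporadic groups and the Tits group this is impossible, since every coset contains elements of different orders. This is clear in symmetric groups, and otherwise follows from [At].

So let $T$ be of Lie type in characteristic $r$. All elements of $T\psi$ normalize the same number of Sylow $r$-subgroups of $T$. That number is 1, since a coset of a transitive group has on average one fixed point. But $T\psi$ contains a product of diagonal, field and graph automorphisms [GLS, Theorem 2.5.1]. Such a product normalizes two opposite Sylow $r$-subgroups. This contradiction proves (c).

### 4.3 Product and twisted wreath types

The group $G_\alpha$ normalizes $R_1\times\dots\times R_k$. The cosets of this subgroup in $N$ therefore form a block system $\Delta_1\times\dots\times\Delta_k$, where $\Delta_i=[T_i:R_i]$. The group $G$ acts faithfully on it in product action.

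By Theorem 1, $k=2$ and $m=|T_1:R_1|=tm_0$ is as in Table 1. Since $G/N$ is solvable, $S\le N$. By §3.1, $S$ projects injectively to both factors. Write $(T,R)=(T_1,R_1)$ and regard $S$ as a subgroup of $T$.

**Step 1: the pair $(T,R)$.** We show that $(S,T)$ is in Table 2 and $R=W$, except that $R=W'$ is also possible in row 5.

If $T=S$, this follows from Section 3. For $S=A_6$ or $M_{12}$, it follows from $S\le T\le A_m$. So assume that $T>S$ and that $S$ is $\mathrm{Sp}_4(q)$ or $\mathrm P\Omega_8^+(q)$.

We have $\pi(R)\supseteq\pi(S_\delta)=\pi(S)$, and every prime dividing $m$ lies in $\pi(S)$. Also $m_0^2$ divides $|S|$, and $t$ is a power of 2. Thus $R$ is admissible in $T$, and Lemma 2.1 applies again. Lagrange's theorem excludes case (iv).

In case (i), $c\ge\mu(S)$. For the symplectic family, $\mu(S)>q^3$ and $m<q^4$. For the orthogonal family, $\mu(S)>q^6$ and $m<2q^7$. Thus $m<\binom c2$, which forces $R=A_{c-1}$. This is row 1.

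In cases (ii) and (iii), let $r$ be the characteristic of $T$. The index formulas give $m<m_r^{7/3}$. Suppose $r\ne p$. Then Table 1 gives:

- $m_r\le q+1$ if $S$ is symplectic;
- $m_r\le q^2+1$ if $S$ is orthogonal and $r$ is odd;
- $m_2\le8(q+1)$ and $m/m_2\ge q^3(q^2+1)/2$ if $r=2$.

Each contradicts $m<m_r^{7/3}$. So $r=p$. We now compare the $p$-parts and $p'$-parts of the two expressions for $m$.

Suppose $p$ is odd. Then $m/m_p>m_p$, which excludes (ii). In (iii), $s^{l-1}=q^3$ and $s^l-1=t(q^4-1)$. Since $l\ge4$, we have $s\le q$ and $s^l\le q^4$. This forces $s=q$ and $l=4$, contrary to $T>S$.

Suppose $S=\mathrm{Sp}_4(q)$. Then $s^l=q^2$. A primitive prime divisor of $2^{4f}-1$ divides $|S|$ but not $|\Omega^+_{2l}(s)|$. So (ii) holds, and we obtain row 5 with $l=2a$ and $s=2^e$.

Suppose $S=\Omega_8^+(q)$ with $q$ even. Then $s^l=q^4$, with $q=tw$ in (ii) and $q=ts$ in (iii). For $t=1$, the only possibility with $T>S$ is row 4. For $t=2$, the exponent $f$ is even. Then (ii) gives $q=4$, while (iii) gives $s^{l-4}=16$, hence $s=2$ and again $q=4$.

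It remains to exclude $q=4$, $t=2$. The natural module $V$ of $T$ has order $2^{16}$. As an $\mathbb F_2S$-module, it must be one of the three 8-dimensional $\mathbb F_4S$-modules [KL, §5.4]. We claim that each $S_\delta$, $\delta\in\Delta_1$, fixes a nonzero vector of $V$. This is clear in (iii).

In (ii), take traces to $\mathbb F_2$. Then $S_\delta$ preserves a quadratic form of minus type whose polarization is $S$-invariant. Since $\mathrm{End}_S(V)=\mathbb F_4$, this is also the polarization of $\mathrm{Tr}(\lambda Q)$ for some $\lambda\ne0$, where $Q$ is the natural form of $S$. The latter form has plus type. The sum of the two forms is a nonzero $S_\delta$-invariant element of $V^*\cong V$, proving the claim.

So only one type occurs on $\Delta_1$, and likewise on $\Delta_2$. Hence $H_0$ fixes all types, $|H_0:S|\le2<t^2$, and $H_0$ is intransitive. But $H/S$ has order 4 in $\mathrm{Sym}(3)\times C_2$, so $H\setminus H_0$ contains a graph involution. This contradicts (4).

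**Step 2: the group $N_\alpha$.** The subgroup $N_\alpha\cap T_1$ is normal in the almost simple group $R_1$. If it were trivial, then $|\Omega|=m^2|R|=m|T|>|H|$, by (1). Therefore

$$N_\alpha\ge\mathrm{soc}(R_1)\times\mathrm{soc}(R_2).$$

If $R=W$, this gives $b=1$ in rows 1–3 and $b\le2$ in rows 4 and 5.

If $R=W'$ in row 5, then $N_\alpha=R_1\times R_2$, $b=4$ and $t=2$. By §3.2, $f=ae$ is even and $H\ne H_0$. We must show that $f_2$ divides $a$.

Choose 2-elements $h\in H\setminus H_0$ and $g\in G_\alpha\cap Nh$. The groups $N_{\mathrm{Aut}(T_i)}(R_i)/R_i$ are cyclic of order $2e$, and their involutions are induced by elements of $T_i$. The images of $g^2$ in these two groups have the same order, because $g$ interchanges them. If that order exceeded 1, some power of $g^2$ would lie in $N\setminus(R_1\times R_2)$ while fixing $\alpha$. Hence $g^2\in N$, and so $h^2\in N$.

Thus $S\langle h^2\rangle=S.C_{f_2}$ embeds in $T$. By (Sp), it contains $C_{q^2+1}{:}C_{4f_2}$. Take $C\le C_{q^2+1}$ whose order is a primitive prime divisor of $2^{4f}-1$. Then $C_{4f_2}$ acts faithfully on $C$. Also $C$ is irreducible on $\mathbb F_{2^e}^{4a}$, so $|N_T(C):C_T(C)|$ divides $4a$. Therefore $f_2\mid a$, and (d) holds.

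### 4.4 Existence

Cases (a) and (c) plainly occur, and (b) is the classical inclusion $\mathrm{PSL}_2(7)<\mathrm{AGL}_3(2)$. For row 1, take $G=\mathrm{Sym}(m)\wr\mathrm{Sym}(2)$. For rows 2 and 3, take $G=S\wr\mathrm{Sym}(2)$ and use §3.4.

For row 5, let $H/S$ be the Sylow 2-subgroup of $\mathrm{Out}(S)$, and put $\Delta_i=\mathcal X_i$. For row 4, let $\Delta_1,\Delta_2$ be two classes of subgroups $\mathrm{Sp}_6(2)$, and let $H=S.2$ interchange them.

In both cases, identify $\Delta_1$ with the set of minus-type quadratic forms polarizing to the symplectic form of $T$. In row 5 this is done by taking traces. In row 4, a nonsingular vector $v$ corresponds to the form $Q+(\,\cdot\,,v)^2$.

This gives a group $T_1\cong T$ on $\Delta_1$ that contains the image of $S$ and is normalized by $H_0$. Let $T_2$ be its conjugate on $\Delta_2$, and put $N=T_1\times T_2$ and $G=NH$. Then $N$ is the unique minimal normal subgroup of $G$. The action on $\Delta_1\times\Delta_2$ realizes $b=1$.

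Fix $\omega\in\Delta_1\times\Delta_2$, taking $\omega=(U_1,U_2)$ in row 5. Since $S\le N$ is transitive, $G_\omega=N_\omega H_\omega$. For the other values of $b$, it suffices to find $K$ of index $b$ in $G_\omega$ with $KN_\omega=KH_\omega=G_\omega$. The action of $G$ on the cosets of $K$ is then the required example.

Let $d_1,d_2:N_\omega=W\times W\to\{\pm1\}$ be the Dickson characters of the two factors. Let $\varepsilon:H\to\{\pm1\}$ have kernel $H_0$.

*The case $b=2$.* The group $N\cap H_\omega$ is $G_2(2)$ or a subgroup of $E$, so it has at most one subgroup of index 2. The restrictions of $d_1$ and $d_2$ to it are conjugate under $H_\omega$, and hence equal. So

$$xy\mapsto d_1(x)d_2(x)\varepsilon(y)\qquad(x\in N_\omega,\ y\in H_\omega)$$

is a well-defined homomorphism. Take $K$ to be its kernel.

*The case $b=4$.* Here $a$ is even and $e$ is odd. So $H_0$ is $\mathbb F_{2^e}$-linear, $H_0\le N$, and $G_\omega/N_\omega'$ is dihedral of order 8.

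Take a 2-element $h\in H_\omega\setminus H_0$. Then $h^2$ generates $H_0/S\ne1$, so it generates a Sylow 2-subgroup of $E$. It is therefore conjugate to a field automorphism of $\mathbb F_{q^4}$ of order $4f_2$. Its fixed space has odd dimension $a/f_2$ over $\mathbb F_{2^e}$, so $d_1(h^2)=-1$.

Thus $h$ has order 4 modulo $N'_\omega$. Take $K/N'_\omega$ to be generated by an involution outside $N_\omega/N'_\omega$. ∎

## 5. Proof of Theorem 3

For even $n$, let $V_0\le\mathbb F_2^n$ be the even-weight subspace and $\mathbf1$ the all-ones vector. Put $V_n=V_0/\langle\mathbf1\rangle$.

**Lemma 5.1.** *Let $n=6$, or let $n\ge10$ be even. Every subgroup of $V_n\rtimes\mathrm{Sym}(n)$ that is transitive on $V_n$ contains a nontrivial translation.*

*Proof.* Suppose not. A Sylow 2-subgroup $P$ of a counterexample is again transitive, and is isomorphic to its linear part $\bar P\le\mathrm{Sym}(n)$. Let $\tilde P$ be its preimage in $V_0\rtimes\mathrm{Sym}(n)$, acting on $\mathbb F_2^n$. The only translations in $\tilde P$ are by $0$ and $\mathbf1$.

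Suppose $\bar P$ contains $h_1,\dots,h_j$, each a nonempty product of disjoint 4-cycles. Suppose their supports $I_1,\dots,I_j$ are pairwise disjoint and do not cover all coordinates. We claim that

$$|P|\ge2^{n-2+j}.\tag{5}$$

Lift $h_i$ to an element $g_i:x\mapsto x^{h_i}+v_i$ of $\tilde P$. Outside $I_i$ it acts as a translation, so $g_i^2$ is the identity there. Hence the translation $g_i^4$ is trivial. This says that the entries of $v_i$ sum to zero on each 4-cycle of $h_i$. Consequently $g_i$ fixes a vector of $\mathbb F_2^{I_i}$.

Combine these vectors, and use a remaining coordinate to make the weight even. The result is fixed by every $g_i^2$. So a point stabilizer in $P$ has order at least $2^j$, proving (5).

If $n=6$, then $|P|\ge16$. So $\bar P$ is a Sylow 2-subgroup of $\mathrm{Sym}(6)$ and contains a 4-cycle. Now (5) gives $|P|\ge32$, a contradiction.

If $n\ge10$, let $\Sigma\ge\bar P$ be a Sylow 2-subgroup of $\mathrm{Sym}(n)$. It has order at most $2^{n-1}$ and contains disjoint 4-cycles $c_1,c_2$. Since $|\Sigma:\bar P|\le2$, one of $c_1,c_2,c_1c_2$ lies in $\bar P$. Then (5) with $j=1$ gives $\bar P=\Sigma$. Now (5) with $j=2$ gives $|P|\ge2^n$, a contradiction. ∎

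### 5.1 Part (i) for $n\ne8$

Let $N$ now denote an intransitive normal subgroup of $G$ not containing $S$. Then $N$ is semiregular, $|N|$ divides $|H|$, and $N\cap H=1$.

The kernel of $G$ on the $N$-orbits is also semiregular and has the same orbits, so it equals $N$. Hence $H$ is faithful on these orbits. There are therefore at least five of them, and $|N|\le|H|/5<|S|$.

Suppose $[N,S]\ne1$. The stability group of a normal series is nilpotent. So $S$ acts nontrivially on some chief factor $V=N_1/N_2$ of $NH$ with $N_1\le N$. Then $H$ is faithful on $V$.

Suppose $V\cong T^j$ is nonabelian. As $2^j$ divides $|H|$, the group $H$ does not embed in $\mathrm{Sym}(j)$. So $S$ normalizes each simple factor, and hence embeds in $T$. This contradicts $|N|<|S|$.

Thus $V=\mathbb F_r^d$ is a faithful irreducible $H$-module, and $r^d$ divides $|H|$. We identify it.

- Let $n\ge9$. By [KL, Proposition 5.3.7], $d\ge n-2$. This forces $r=2$ and $d\le n-1$. For $n=9$ we would have $d\le7$, whereas the least degree in characteristic 2 is 8.
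- For $n\ge10$, the only nontrivial irreducible $A_n$-module of dimension at most $n$ is the fully deleted permutation module [KL, Proposition 5.3.5]. For odd $n$ its order $2^{n-1}$ does not divide $n!$. So $n$ is even and $V=V_n$.
- Let $n\le7$. If $r$ is odd, then $|V|\in\{r,9\}$ and $\mathrm{GL}(V)$ is solvable. So $r=2$, and $d\ge4$ because 5 divides $|S|$. This excludes $n=5$. It also excludes $n=7$, since $\mathrm{Sym}(7)$ does not embed in $\mathrm{GL}_4(2)\cong A_8$.
- For $n=6$ we have $d\le5$, so $V$ is one of the two 4-dimensional modules. These are interchanged by $\mathrm{Aut}(A_6)\setminus\mathrm{Sym}(6)$. So $H\le\mathrm{Sym}(6)$, and up to an automorphism $V=V_6$.

The module $V_n$ is absolutely irreducible over $\mathbb F_2$, so its extension to $\mathrm{Sym}(n)$ is unique. Therefore

$$X=N_1H/N_2=V\rtimes H\le V_n\rtimes\mathrm{Sym}(n).$$

On the $N_2$-orbits in $\Omega$, the group $V$ is semiregular and $H$ is transitive. So a point stabilizer $K$ in $X$ satisfies $K\cap V=1$ and $X=HK$. This makes $K$ a transitive affine group on $V$ without nontrivial translations, contrary to Lemma 5.1. Hence $S$, and so $M$, centralizes $N$.

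We turn to the second assertion. If $S$ lies in an intransitive normal subgroup, that subgroup has order at most $|H|/2\le2|S|$. Its derived group is then $S$, and $M=S$.

Otherwise, choose $N$ maximal among intransitive normal subgroups. Then $G/N$ is quasiprimitive on the $N$-orbits and contains a transitive copy of $H$. By Theorem 2, $MN/N$ is simple or isomorphic to $S\times S$. Since $[M,N]=1$, we get $M\cap N=Z(M)$, as required.

### 5.2 A counterexample for $n=8$

Let $X=V_8\rtimes A_8$ act on the set $\Lambda$ of 64 odd-weight vectors of $\mathbb F_2^8$ modulo $\mathbf1$. The group $V_8$ is regular, so a point stabilizer $H$ is isomorphic to $A_8$.

Write a vector as $(x,y)\in\mathbb F_2^4\times\mathbb F_2^4$ and put $u=x+y$. Then $\Lambda$ consists of the pairs $(x,u)$ with $x\in\mathbb F_2^4/\langle\mathbf1\rangle$ and $u$ of odd weight.

Let $B\le\mathbb F_2^4$ be the even-weight subspace, and let $\theta$ be an automorphism of order 3 of $B/\langle\mathbf1\rangle$. For $b\in B$, and for $g\in\mathrm{Sym}(4)$ of parity $\epsilon(g)\in\mathbb F_2$, define

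$$\tau_b(x,u)=(x+b*u+\theta(b),\,u),\qquad \rho_g(x,u)=(gx,\,gu+\epsilon(g)\mathbf1).$$

Here $*$ is the coordinatewise product. These maps lie in $X$. The linear part of $\tau_b$ swaps the pairs $(x_i,y_i)$ with $b_i=1$, and the linear part of $\rho_g$ permutes the four pairs.

Since $\theta^{-1}=\theta+1$, we have $g\theta g^{-1}=\theta+\epsilon(g)$. It follows that $\rho_g\tau_b\rho_g^{-1}=\tau_{gb}$. So the maps $\tau_b\rho_g$ form a group $K\cong2^3{:}\mathrm{Sym}(4)$. Their linear parts are distinct, so $K\cap V_8=1$.

The $\rho_g$ are transitive on the eight values of $u$. For $u=(1,0,0,0)$, the linear map $b\mapsto b*u+\theta(b)$ is injective. Indeed, if $b$ is in its kernel, then parity gives $b_1=0$. Then $\theta(b)=0$, so $b\in\{0,\mathbf1\}$ and $b=0$. Thus $K$ is transitive on $\Lambda$, and $X=HK$.

The normal subgroups of $X$ are $1$, $V_8$ and $X$. So $X$ is semiprimitive on the 6720 cosets of $K$, with $V_8$ intransitive and $H$ transitive. The normal closure of $H$ is $X$, so both assertions of (i) fail.

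### 5.3 Part (ii)

Choose a maximal intransitive normal subgroup $N$. If $G/N$ is as in Theorem 2(c), then $H$ is regular on the $N$-orbits. Hence $N=1$.

Otherwise $M$ is perfect and $L=M/Z(M)$ is simple. We have $M=HM_\alpha$, and both factors meet $Z(M)$ trivially. The image of $M_\alpha$ in $L$ is proper, since $M$ is perfect. If $H$ maps onto $L$, then $M=H$.

In the remaining case, Xia's factorization theorem [X, Theorem 1.1] applies to $L$. For $n\ge10$, it says that the factorizations $L=A_nK$ with proper factors are exactly the following:

- $L=A_{n+k}$ with $1\le k\le5$, and $K$ is $k$-transitive;
- $(L,K)=(A_c,A_{c-1})$, where $c$ is the index of a subgroup of $A_n$;
- the two exceptional triples in Theorem 3(ii).

The groups $\mathrm{Sp}_8(2)$ and $\Omega_{10}^-(2)$ have trivial Schur multipliers. In the alternating cases, $Z(M)\ne1$ would make $M$ the double cover of $L$. One of the factors is a natural alternating subgroup, so it contains a double transposition. Both lifts of that element have order 4. This is impossible, because the factor lifts isomorphically to $H$ or $M_\alpha$.

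Thus $Z(M)=1$, and we obtain the stated list.

Conversely, let $M$ be a transitive simple normal subgroup of $G$. A normal subgroup not containing $M$ centralizes it, and is therefore semiregular. So $G$ is semiprimitive. ∎

*Proof of Corollary 4.* Let $N\trianglelefteq G$ have a nontrivial vertex stabilizer. By connectedness and vertex-transitivity, each $N_v$ acts nontrivially on the neighbours of $v$, and hence transitively. So $N$ has at most two vertex orbits. Since $A_n$ has no subgroup of index 2, $N$ is transitive. Thus $G$ is semiprimitive, and Theorem 3 applies. ∎
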